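\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Exam}[Teo]{Example}
\newtheorem{remark}[Teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\itord}{itord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Abn}{Abn}

\begin{document}

\title[Abnormal zones and cores of bubbles]{Abnormal zones of surface germs and cores of bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz geometry, Surface singularities, Snakes}
\subjclass{51F30, 14P10, 03C64}

\begin{abstract}
Gabrielov and Souza proved that the abnormal arcs of a surface germ, definable in a polynomially bounded o-minimal structure, fill finitely many zones, each coming from a snake, a circular snake or a family of non-snake bubbles. We give a short proof of this theorem which uses neither pizza decompositions nor a preparation theorem. They are replaced by an elementary lemma on the first place where a Lipschitz function $f(x,y)$ becomes small compared with $y$.
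\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which a definable real surface germ can fail to be Lipschitz normally embedded. Its goal is a simpler proof of the structure theorem of Gabrielov and Souza \cite[Theorem 5.9]{GS}, which describes that failure.

The inner Lipschitz geometry of surface germs is well understood: Birbrair \cite{B99,B08} reduced it to the exponents of finitely many H\"older triangles. By the work of Kurdyka \cite{K} (see also \cite{BMo,KP}), the triangles can be chosen normally embedded, and they are then called ``pancakes''. The outer geometry depends also on how the pancakes approach each other. The usual tool for this is the ``pizza decomposition'' of Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG}, which records the orders of a function on all arcs and rests on the preparation theorem of van den Dries and Speissegger \cite{DS}.

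Gabrielov and Souza call an arc abnormal when it separates two normally embedded triangles whose union is not normally embedded. Their theorem says that such arcs form finitely many maximal zones, all closed and perfect, and that each zone is one of three kinds. Their proof takes a minimal pizza for the distance from one triangle to the other, analyzes the width functions of its first two slices case by case, and uses two iterative constructions along the link \cite[Lemma 4.7 and Section 5]{GS}. The theory was surveyed in \cite{BG} and developed further in \cite{CMS,MSS}. We know of no other proof of the theorem.

The proof given here keeps three ideas of \cite{GS}: studying the distance between the two halves of a bubble, counting abnormal zones by means of pancakes, and assembling a snake from bubble snakes. What makes it shorter is the use of the \emph{core} of a bubble, the set of all arcs which cut it into two normally embedded halves. Shrinking a bubble can only enlarge its core, so it is enough to understand the smallest bubbles around a given arc.

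Section \ref{sec:basic} contains the definitions and the background that we use: Birbrair's theorem on H\"older triangles, the arc criterion of normal embedding, and the existence of a pancake decomposition. No result of \cite{GS} is used.

In Section \ref{sec:functions} we prove the lemma that replaces pizzas. It depends only on Miller's observation that a definable family of functions has finitely many orders, whose short proof is included.

Cores are introduced in Section \ref{sec:bubbles}. Proposition \ref{prop:local} states that every abnormal arc lies in a core which contains a boundary arc of a pancake, and which is either the set of generic arcs of its bubble or a complete zone.

In Section \ref{sec:main} a pigeonhole argument shows that all such cores in one maximal abnormal zone have the same order. A complete core is then the whole zone. Cores of the other kind are represented by open intervals of the real line, and their union gives a snake or a circular snake. This proves Theorem \ref{teo:main}.

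\section{Surface germs: basic definitions and background}\label{sec:basic}

We fix a polynomially bounded o-minimal structure over $\R$ and write $\F$ for its field of exponents. Sets and maps are definable germs at the origin, and exponents are taken in $\F$. A nonzero function germ $y(x)$, $x>0$, has the form $cx^q+o(x^q)$ with $c\ne0$ and $q\in\F$. We write $q=\ord y$, and $\ord 0=\infty$. Throughout, $X\subset\R^n$ is a \emph{surface germ}, that is, a closed germ of dimension two. Its link is a finite graph.

\subsection{H\"older triangles}

\begin{Def}
A germ is \emph{normally embedded} if its inner (length) metric is equivalent to its outer (Euclidean) metric. An \emph{arc} is a curve germ $\gamma$ parameterized so that $|\gamma(t)|=t$. The arcs in $X$ form the \emph{Valette link} $V(X)$ (see \cite{V}). We put $\tord(\gamma,\gamma')=\ord|\gamma(t)-\gamma'(t)|$, and define $\itord(\gamma,\gamma')$ in the same way with the inner metric of $X$.
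\end{Def}

Both tangency orders are non-archimedean: among the three orders determined by three arcs, the two smallest are equal. Also, $\tord(\gamma,\gamma')$ is the order of $\dist(\gamma(t),\gamma')$, so it is preserved by outer bi-Lipschitz maps (see \cite{BF}). The same holds for $\itord$ and inner bi-Lipschitz maps.

\begin{Def}
For $\alpha\ge1$ let $T_\alpha=\{(x,y):x\ge0,\ 0\le y\le x^\alpha\}$. An \emph{$\alpha$-H\"older triangle}, or \emph{$\alpha$-triangle}, is the image $T$ of an inner bi-Lipschitz homeomorphism $h\colon T_\alpha\to T$. Its \emph{exponent} is $\mu(T)=\alpha$. We write $T=T(\gamma_1,\gamma_2)$, where the \emph{boundary arcs} $\gamma_1,\gamma_2$ are the images of $y=0$ and $y=x^\alpha$. The remaining arcs form the set $I(T)$ of \emph{interior arcs}. An interior arc is \emph{generic} if it cuts $T$ into two $\alpha$-triangles, and $G(T)$ is the set of generic arcs.
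\end{Def}

We refer to $h$ as \emph{coordinates} on $T$. Each arc $\gamma\subset T$ is the image of the graph of a germ $y_\gamma(x)$, and this orders $V(T)$ linearly. Two distinct arcs $\gamma,\gamma'$ of $T$ bound a \emph{subtriangle}. Its exponent is $\ord(y_\gamma-y_{\gamma'})$, which is at most $\tord(\gamma,\gamma')$.

\begin{Def}
A triangle $T=T(\gamma_1,\gamma_2)$ is \emph{pinched} if $\tord(\gamma_1,\gamma_2)>\mu(T)$.
\end{Def}

\begin{remark}\label{rem:criterion}
We use two standard facts. A surface germ whose link is a segment is a H\"older triangle \cite{B99,B08}. A H\"older triangle is normally embedded if, and only if, it has no pinched subtriangle (the triangle itself included). The latter is the arc criterion \cite[Theorem 2.2]{BMe}, a consequence of curve selection. In particular, normal embedding passes to subtriangles.
\end{remark}

\begin{Def}
An arc $\gamma\subset X$ is \emph{Lipschitz non-singular} if $\gamma\in I(T)$ and $\gamma\not\subset\overline{X\setminus T}$ for some normally embedded triangle $T\subset X$. A triangle in $X$ is \emph{non-singular} if each of its interior arcs has this property.
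\end{Def}

\begin{remark}\label{rem:generic}
Let $T\subset X$ be a non-singular $\beta$-triangle and $\gamma\in G(T)$. Then every $\delta\in V(X)$ with $\itord(\gamma,\delta)>\beta$ belongs to $G(T)$. Indeed, a path in $X$ can leave $T$ only through a boundary arc, and a path of length $o(t^\beta)$ starting at $\gamma(t)$ cannot reach one.
\end{remark}

\subsection{Pancake decomposition}

The germ $X$ is a finite union of isolated arcs and normally embedded H\"older triangles, called \emph{pancakes}, which meet only along their boundary arcs \cite{K,BMo,KP}. We fix one such decomposition; it need not be minimal. The isolated arcs and the boundary arcs of the pancakes are called \emph{vertices}. All other arcs are Lipschitz non-singular.

\begin{remark}\label{rem:pancake}
A triangle in $X$ with no interior vertex lies in a pancake, so it is normally embedded. Cutting an arbitrary $\eta$-triangle along the vertices, we find in it a normally embedded $\eta$-triangle. Hence every $\eta$-triangle contains infinitely many arcs with pairwise tangency order $\eta$.
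\end{remark}

\subsection{Zones and snakes}

\begin{Def}
A \emph{zone} is a nonempty set $Z\subset V(X)$ in which any two distinct arcs bound a non-singular triangle $T$ with $V(T)\subset Z$. It is \emph{singular} if it consists of one arc. Its \emph{order} is $\mu(Z)=\inf\{\tord(\gamma,\gamma'):\gamma,\gamma'\in Z\}$, and we call $Z$ a \emph{$\beta$-zone} if $\mu(Z)=\beta$.

A $\beta$-zone $Z$ is \emph{closed perfect} if each of its arcs is generic in some $\beta$-triangle $T$ with $V(T)\subset Z$. Such a zone is \emph{$\beta$-complete} if $Z=\{\delta\in V(X):\itord(\gamma,\delta)\ge\beta\}$ for one, hence for every, $\gamma\in Z$.
\end{Def}

\begin{Def}\label{def:abnormal}
A Lipschitz non-singular arc $\gamma$ is \emph{abnormal} if $\gamma=T\cap T'$ for two normally embedded non-singular triangles $T,T'\subset X$ whose union is not normally embedded. These arcs form the set $\Abn(X)$. All other arcs, including the Lipschitz singular ones, are \emph{normal}. A zone consisting of abnormal (resp., normal) arcs is called \emph{abnormal} (resp., \emph{normal}).
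\end{Def}

The union of two abnormal zones with a common arc is a zone, so the maximal abnormal zones partition $\Abn(X)$.

\begin{remark}
The requirement that $T$ and $T'$ be non-singular is left unstated in \cite{GS}; the omission is pointed out in \cite[Section 2.3]{CMS}. It holds automatically when the link has no branch points, and in general the theorem needs it. Without it, every arc of $\{xy=0\}\subset\R^3$ off the $z$-axis would be abnormal, and the interior arcs of each of the four half-planes would form a maximal abnormal zone that is not perfect.
\end{remark}

\begin{Def}
A \emph{$\beta$-snake} is a non-singular $\beta$-triangle $Y$ with $\Abn(Y)=G(Y)$. A \emph{circular snake} is a surface germ with connected link all of whose arcs are abnormal.
\end{Def}

\section{Lipschitz functions on a standard H\"older triangle}\label{sec:functions}

This section contains the analytic part of the proof. The first statement is a special case of Miller's result \cite[Proposition 5.2]{M}.

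\begin{Lem}\label{lem:miller}
If $y_c(x)$, $c>0$, is a definable family of positive functions, then $q(c)=\ord y_c$ takes finitely many values.
\end{Lem}

\begin{proof}
The function $u^{q(c)}=\lim_{x\to0}y_c(ux)/y_c(x)$ is definable in $(c,u)$. So is $q(c)$, its derivative in $u$ at $u=1$. If $q$ took infinitely many values, we would have $q'(c_0)\ne0$ for some $c_0$. The logarithmic derivative of $u^{q(c)}$ in $c$ at $c_0$ is $q'(c_0)\log u$. Thus $\log$ and $\exp$ would be definable, contrary to polynomial boundedness.
\end{proof}

\begin{Lem}\label{lem:first}
Let $f\ge0$ be a Lipschitz function on $T_\alpha$ with $f(x,0)=0$. Let $E$ be the set of germs $y(x)$ such that $0<y\le x^\alpha$ and $f(x,y(x))=o(y(x))$. Suppose that $E\ne\emptyset$ and that, for some $N\in\F$, all elements of $E$ have order less than $N$. Then there is $\beta\in\F$ for which one of the following holds.
\begin{enumerate}
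\item[(I)] For some real $k>0$, we have $kx^\beta\in E$ and $\lim_{x\to0}y/x^\beta\ge k$ for all $y\in E$.
\item[(II)] All elements of $E$ have order less than $\beta$, and $x^\eta\in E$ for all $\eta<\beta$ close enough to $\beta$.
\end{enumerate}
\end{Lem}

\begin{proof}
For real $c>0$ put
$$y_c(x)=\min\{u\in[x^N,x^\alpha]: f(x,u)\le cu\}.$$
If $y\in E$, then $y(x)$ belongs to this set for small $x$. So the germ $y_c$ is defined, and $y_c\le y$ for all $y\in E$. As $c$ decreases, $y_c$ can only increase. By Lemma \ref{lem:miller}, there is $\beta\ge\alpha$ such that
$$y_c=k(c)x^\beta+o(x^\beta),\qquad k(c)>0,$$
for all small $c$. As $c\to0$, the coefficient $k(c)$ tends monotonically to some $k\in(0,\infty]$, and $\lim y/x^\beta\ge k$ for all $y\in E$. For $s>0$ (with $s\le1$ if $\beta=\alpha$) let
$$\varphi(s)=\lim_{x\to0}\frac{f(x,sx^\beta)}{sx^\beta}.$$
This function is definable. Since $f$ is Lipschitz and $f(x,0)=0$, it is finite and continuous, and $\varphi(k(c))\le c$.

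If $k<\infty$, then $\varphi(k)=0$. This means that $kx^\beta\in E$, and (I) holds.

If $k=\infty$, then all elements of $E$ have order less than $\beta$, so $\beta>\alpha$. Being definable, $\varphi$ has a limit at infinity, and this limit is $0$ because $\varphi(k(c))\le c$. Choose a definable function $\tau(s)>0$ such that
$$sx^\beta\le x^\alpha\quad\text{and}\quad\frac{f(x,sx^\beta)}{sx^\beta}\le\varphi(s)+\frac1s\qquad\text{for }0<x<\tau(s).$$
There is $M>0$ with $\tau(s)>s^{-M}$ for large $s$. If $\epsilon\in\F$ and $0<\epsilon<1/M$, then $s=x^{-\epsilon}$ satisfies $x<s^{-M}<\tau(s)$ for small $x$. Substituting it above gives $x^{\beta-\epsilon}\in E$, and (II) holds.
\end{proof}

\begin{Exam}
For $\beta>\alpha$, the function $\min(y,|y-x^\beta|)$ is of type (I), and $\min(y,x^\beta)$ is of type (II).
\end{Exam}

\section{Bubbles}\label{sec:bubbles}

In this section we describe the abnormal arcs as the arcs in the cores of bubbles, and determine the cores of sufficiently small bubbles.

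\subsection{Bubbles and their cores}

\begin{Def}
A \emph{$\beta$-bubble} is a non-singular pinched $\beta$-triangle $B\subset X$ which is cut by some interior arc into two normally embedded triangles \cite{GS}. We call the set of all such arcs the \emph{core} of $B$ and denote it by $K(B)$.
\end{Def}

\begin{Lem}\label{lem:core}
An arc is abnormal if, and only if, it lies in the core of a bubble. Moreover, every bubble $B$ has the following properties.
\begin{enumerate}
\item $K(B)=\bigcap I(B')$, where $B'$ runs over the pinched subtriangles of $B$. In particular, $K(B)$ is a zone, and it contains no set $V(B')$ with $B'$ pinched.
\item Each pinched subtriangle $B'$ of $B$ is a bubble, and $K(B)\subset K(B')\subset G(B')$.
\item For some pinched subtriangle $B'$ of $B$, the core $K(B')$ contains a vertex.
\end{enumerate}
\end{Lem}

\begin{proof}
Arcs of a core are abnormal by definition. Conversely, let $\gamma=T\cap T'$ be as in Definition \ref{def:abnormal}. By Remark \ref{rem:criterion}, the non-singular triangle $T\cup T'$ has a pinched subtriangle, which lies neither in $T$ nor in $T'$. This is a bubble with $\gamma$ in its core.

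(1) An interior arc $\gamma$ belongs to $K(B)$ exactly when no pinched subtriangle lies on one side of $\gamma$, that is, when $\gamma$ is interior to all of them. An intersection of intervals of $V(B)$ is an interval, so $K(B)$ is a zone. It does not contain the boundary arcs of any pinched subtriangle.

(2) An arc $\gamma\in K(B)$ is interior to $B'=T(\lambda,\lambda')$ and cuts it into normally embedded halves, so $B'$ is a bubble and $\gamma\in K(B')$. For any $\gamma\in K(B')$ the two halves of $B'$ have exponents $\tord(\lambda,\gamma)$ and $\tord(\gamma,\lambda')$. If these were different, $\tord(\lambda,\lambda')$ would equal their minimum $\mu(B')$, and $B'$ would not be pinched.

(3) Take a pinched subtriangle $B'$ with the fewest interior vertices. By Remark \ref{rem:pancake} it has an interior vertex $\theta$. A subtriangle of $B'$ lying on one side of $\theta$ has fewer interior vertices, so it is not pinched. Thus $\theta\in K(B')$.
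\end{proof}

\begin{Def}
A bubble $B$ is \emph{tight} if $K(B)=G(B)$.
\end{Def}

\begin{remark}\label{rem:trim}
Cutting off triangles of exponents greater than $\beta$ at the ends of a tight $\beta$-bubble $B$ leaves it pinched and does not change $G(B)$. By Lemma \ref{lem:core}(2), the result is a tight $\beta$-bubble with the same core. Hence, if $T$ is a triangle with $K(B)\subset V(T)$, we may assume that $B\subset T$: replace the link of $B$ by the component of the link of $B\cap T$ that carries $K(B)$.
\end{remark}

\subsection{Two types of cores}

\begin{Prop}\label{prop:local}
Let $\gamma$ be an abnormal arc. There are $\beta\in\F$ and a bubble $B$ whose core is a closed perfect $\beta$-zone containing $\gamma$ and a vertex, such that one of the following holds.
\begin{enumerate}
\item[(I)] $B$ is a tight $\beta$-bubble.
\item[(II)] $K(B)$ is $\beta$-complete, and $B$ contains an $\eta$-bubble $B_\eta$ for every $\eta<\beta$ close enough to $\beta$.
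\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:core}, there is a bubble $B$ whose core contains $\gamma$ and a vertex, and this remains true for every pinched subtriangle of $B$. Let $T$ and $T'$ be the halves into which $\gamma$ cuts $B$. Take coordinates $h\colon T_\alpha\to T$ with $y_\gamma=0$. They are outer bi-Lipschitz, as $T$ is normally embedded. Put
$$f(x,y)=\dist(h(x,y),T'),$$
and define $E$ as in Lemma \ref{lem:first}.

For an arc $\lambda\ne\gamma$ of $T$ we have $\ord y_\lambda=\tord(\lambda,\gamma)$. By definable choice of nearest points, the order of $f(x,y_\lambda(x))$ is the maximum of $\tord(\lambda,\lambda')$ over the arcs $\lambda'\subset T'$. So $y_\lambda\in E$ if, and only if, $\tord(\lambda,\lambda')>\tord(\lambda,\gamma)$ for some $\lambda'\subset T'$. By Lemma \ref{lem:core}(2), this says that
\begin{quote}
$E$ consists of the germs $y_\lambda$, where $T(\lambda,\lambda')$ runs over the pinched subtriangles of $B$, written with $\lambda\subset T$; the exponent of $T(\lambda,\lambda')$ is $\ord y_\lambda$.
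\end{quote}
In particular, $E\ne\emptyset$. Being Lipschitz non-singular, $\gamma$ is interior to a normally embedded subtriangle $T_0$ of $B$. Every pinched subtriangle contains $\gamma$ and does not lie in $T_0$, so it contains one of the two parts into which $\gamma$ cuts $T_0$. Hence the orders of the elements of $E$ are bounded, and Lemma \ref{lem:first} applies.

\emph{Case} (I). Replace $B$ by a pinched subtriangle $T(\lambda,\lambda')$ with $y_\lambda=kx^\beta$. If $T(\delta,\delta')$ is a pinched subtriangle of this $\beta$-bubble, with $\delta\subset T$, then $y_\delta\in E$ and $y_\delta\le y_\lambda$. So $y_\delta=kx^\beta+o(x^\beta)$, that is, $\tord(\lambda,\delta)>\beta$. Both triangles are pinched, hence
$$\tord(\delta',\lambda')\ge\min\{\tord(\delta',\delta),\,\tord(\delta,\lambda),\,\tord(\lambda,\lambda')\}>\beta.$$
As $T$ and $T'$ are normally embedded, $T(\delta,\delta')$ differs from $B$ only by triangles of exponents greater than $\beta$ at the two ends. Thus $G(B)\subset I(T(\delta,\delta'))$. By Lemma \ref{lem:core}, $K(B)=G(B)$, which is a closed perfect $\beta$-zone.

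\emph{Case} (II). The germs $x^\eta\in E$ give the bubbles $B_\eta$. Using coordinates on the whole of $B$, we have
$$K(B)\subset\{\delta\in V(B):\ord(y_\delta-y_\gamma)\ge\beta\}\subset\{\delta\in V(X):\itord(\gamma,\delta)\ge\beta\}\subset K(B).$$
The first inclusion holds because $K(B)\subset V(B_\eta)$ for $\eta$ arbitrarily close to $\beta$. The last one follows from Remark \ref{rem:generic} and Lemma \ref{lem:core}(1), because every pinched subtriangle of $B$ has exponent less than $\beta$ and has $\gamma$ as a generic arc. So these sets are equal. Since $\gamma\in G(B)$ and $\beta>\mu(B)$, the second set is a closed perfect $\beta$-zone, and the third shows that it is $\beta$-complete.
\end{proof}

\begin{Def}
For each abnormal arc $\gamma$ we choose a core as in Proposition \ref{prop:local} and denote it by $K_\gamma$. We write $\nu(\gamma)$ for the supremum of the exponents of all bubbles containing $\gamma$.
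\end{Def}

\begin{Cor}\label{cor:nu}
Let $\beta=\mu(K_\gamma)$ and $\delta\in K_\gamma$. Then $K_\gamma$ contains every arc $\delta'$ with $\itord(\delta,\delta')>\beta$, and $\nu(\delta)=\beta$.
\end{Cor}

\begin{proof}
The first claim is Remark \ref{rem:generic} in case (I) and completeness in case (II). A bubble of exponent greater than $\beta$ containing $\delta$ would therefore have all its arcs in $K_\gamma$, contrary to Lemma \ref{lem:core}(1). So $\nu(\delta)\le\beta$. The bubble $B$ in case (I), and the bubbles $B_\eta$ in case (II), give $\nu(\delta)\ge\beta$.
\end{proof}

\section{Main Theorem}\label{sec:main}

A maximal abnormal zone $A$ is the union of the cores $K_\gamma$, $\gamma\in A$. We first show that they all have the same order, and then put them together.

\begin{Lem}\label{lem:order}
If $A$ is a maximal abnormal zone and $\gamma\in A$, then $\mu(K_\gamma)=\nu(\gamma)=\mu(A)$.
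\end{Lem}

\begin{proof}
We have $\mu(A)\le\mu(K_\gamma)=\nu(\gamma)$. Suppose that the inequality is strict. Then some arc of $A$ has tangency order less than $\nu(\gamma)$ with $\gamma$. So $\gamma$ is a boundary arc of an $\eta$-triangle $T$ with $V(T)\subset A$ and $\eta<\nu(\gamma)$. Shrinking $T$ so as to increase $\eta$ slightly, we may assume that $\eta$ is not the value of $\nu$ at any vertex.

Let $\delta\in V(T)$, and let $\theta$ be a vertex in $K_\delta$. By Corollary \ref{cor:nu}, $\nu(\delta)=\nu(\theta)\ne\eta$. If $\nu(\delta)<\eta$, the same corollary gives $\gamma\in K_\delta$ and $\nu(\gamma)=\nu(\delta)<\eta$, which is false. Hence $\tord(\delta,\theta)\ge\nu(\delta)>\eta$.

Thus every arc of $T$ has tangency order greater than $\eta$ with one of finitely many vertices. This is impossible, since $T$ contains infinitely many arcs with pairwise tangency order $\eta$ (Remark \ref{rem:pancake}).
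\end{proof}

\begin{Lem}\label{lem:snake}
Let a maximal abnormal zone $A$ be the union of the cores of a family $\mathcal B$ of tight $\beta$-bubbles, each core containing a vertex. Then either $A$ is the set of all arcs of a circular snake, or $A=G(Y)$ for a $\beta$-snake $Y\subset X$.
\end{Lem}

\begin{proof}
Remove the Lipschitz singular arcs from $X$. The component of the remaining link that carries $A$ is a circle or an open interval. If it is a circle with no normal arcs, we have a circular snake. Otherwise, after removing one normal arc in the case of a circle, we have an open interval whose ends are normal arcs, possibly equal. By Remark \ref{rem:generic}, a normal arc has inner tangency order at most $\beta$ with every arc of $A$. So cutting off a small triangle of exponent greater than $\beta$ at each end leaves a non-singular triangle $T$ with $A\subset V(T)$. By Remark \ref{rem:trim}, we may assume that all bubbles of $\mathcal B$ lie in $T$.

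Take coordinates $h$ on $T$, fix $\gamma\in A$, and put
$$s(\delta)=\lim_{x\to0}\frac{y_\delta(x)-y_\gamma(x)}{x^\beta},\qquad\delta\in V(T).$$
This is a non-decreasing map of $V(T)$ onto a closed interval of $[-\infty,\infty]$. It is finite on $A$ by Remark \ref{rem:pancake}, since $\mu(A)=\beta$: indeed, $\nu=\beta$ on the core of a tight $\beta$-bubble, as in Corollary \ref{cor:nu}, and Lemma \ref{lem:order} applies. If $s(\lambda)<s(\lambda')$ are finite, then $T(\lambda,\lambda')$ is a $\beta$-triangle and
\begin{equation}\label{eq:interval}
G(T(\lambda,\lambda'))=\{\delta: s(\lambda)<s(\delta)<s(\lambda')\}.
\end{equation}
The zone $A$ is a union of such sets, so $A=s^{-1}(J)$ for the open interval $J=s(A)\subset\R$.

We claim that $J$ is bounded. By symmetry, it suffices to exclude $\sup J=\infty$. Suppose that this holds, and let $\theta$ be the last vertex in $A$. Then all arcs $\delta>\theta$ with $s(\delta)<\infty$ belong to $A$. They therefore lie in the normally embedded subtriangle $P$ which runs from $\theta$ to the next vertex, or to the end of $T$ if there is none. Fix $B_0=T(\lambda_0,\lambda_0')\in\mathcal B$ with $\lambda_0<\theta<\lambda_0'$, and consider any $B=T(\lambda,\lambda')\in\mathcal B$ with $\lambda<\lambda'$ and $s(\lambda')>s(\lambda_0')$. By \eqref{eq:interval}, $K(B)\not\subset K(B_0)$, so $B_0\not\subset B$ by Lemma \ref{lem:core}(2). Hence $\lambda>\lambda_0$. Also $\lambda<\theta$, because $K(B)$ contains a vertex. Thus $\lambda\subset B_0$ and, since $B$ is pinched,
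$$|\lambda'(t)-\theta(t)|\le|\lambda(t)-\theta(t)|+o(t^\beta)\le Ct^\beta$$
for small $t$, where $C$ depends only on the $\beta$-triangle $B_0$. Both $\theta$ and $\lambda'$ lie in $P$, on which $h^{-1}$ is outer bi-Lipschitz. So $s(\lambda')-s(\theta)$ is bounded independently of $B$. This contradicts $\sup J=\infty$ and proves the claim.

Choose arcs $\gamma_1,\gamma_2$ with $s(\gamma_1)=\inf J$ and $s(\gamma_2)=\sup J$. If there are vertices with $s=\inf J$, let $\gamma_1$ be the last of them. If there are vertices with $s=\sup J$, let $\gamma_2$ be the first of them. Then $Y=T(\gamma_1,\gamma_2)$ is a non-singular $\beta$-triangle, $G(Y)=A$ by \eqref{eq:interval}, and all interior vertices of $Y$ are generic.

By Remark \ref{rem:trim}, every arc of $A$ is in the core of a bubble contained in $Y$, so $G(Y)\subset\Abn(Y)$. Conversely, let a bubble $B\subset Y$ contain an arc $\delta\notin G(Y)$. It also has an interior vertex, which lies in $G(Y)$, so $\mu(B)=\beta$. Then $\delta\notin G(B)$, and hence $\delta\notin K(B)$. Therefore $\Abn(Y)=G(Y)$.
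\end{proof}

\begin{Teo}[Gabrielov and Souza]\label{teo:main}
For every surface germ $X$, the set $V(X)$ is covered by finitely many maximal normal zones, possibly singular, and finitely many maximal abnormal zones. Every maximal abnormal zone $A$ is closed perfect and, with $\beta=\mu(A)$, one of the following holds.
\begin{enumerate}
\item $A$ is the set of all arcs of a circular snake.
\item $A=G(Y)$ for a $\beta$-snake $Y\subset X$.
\item $A$ is $\beta$-complete and, for every small $\epsilon>0$ in $\F$ and $\eta=\beta-\epsilon$, there is an $\eta$-bubble $B_\eta\subset X$ which is not a snake and satisfies $A\subset V(B_\eta)$.
\end{enumerate}
\end{Teo}

\begin{proof}
The maximal abnormal zones are disjoint, and each contains a vertex by Lemma \ref{lem:core}. So there are finitely many of them. For the same reason, an abnormal arc of a pancake is joined through abnormal arcs to one of the boundary arcs of that pancake, and cannot lie between two of its normal arcs. Thus the normal arcs of each pancake, if there are any, form a zone. These finitely many zones and the isolated arcs cover all normal arcs, and each of them lies in a maximal normal zone.

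Let $A$ be a maximal abnormal $\beta$-zone. By Lemma \ref{lem:order}, the cores $K_\gamma$, $\gamma\in A$, are closed perfect $\beta$-zones. Hence so is their union $A$. If all of them are of type (I), Lemma \ref{lem:snake} gives (1) or (2).

Suppose that some $K_\gamma$ is of type (II). Every other arc of $A$ is joined to $\gamma$ by a triangle $T$ with $V(T)\subset A$, and $\mu(T)\ge\beta$ by Remark \ref{rem:pancake}. Since $K_\gamma$ is $\beta$-complete, it follows that $A=K_\gamma$. So $A$ is $\beta$-complete, and $A\subset V(B_\eta)$ for the bubbles $B_\eta$ of Proposition \ref{prop:local}.

It remains to see that $B_\eta$ is not a snake. Take $\eta'$ with $\eta<\eta'<\beta$, and an arc $\delta\in G(B_\eta)$ with $\tord(\gamma,\delta)=\eta$. A bubble $B'\subset B_\eta$ containing $\delta$ has $\gamma$ as a generic arc, by Lemma \ref{lem:core}(2). So it has exponent $\eta$, and it contains $B_{\eta'}$ by Remark \ref{rem:generic}. Then $K(B')\subset V(B_{\eta'})$, and $\delta\notin V(B_{\eta'})$. Thus the generic arc $\delta$ is normal in $B_\eta$, and (3) holds.
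\end{proof}

\end{document}
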